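\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\ind}{\mathbf{1}}

\title{Pricing Items in Limited Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller posts prices on $m$ indivisible items. Buyers with unknown subadditive valuations arrive one at a time, and each takes her favorite bundle of the items that remain. How much of the optimal welfare can the seller collect as revenue? Balcan, Blum and Mansour (2008) and Chakraborty, Huang and Khanna (2009) proved strong lower bounds for a seller who gives all items the same price. For general item prices, their work left open everything between a loss of $\Omega(\log m)$ and a loss of $2^{\bigo(\sqrt{\log m\log\log m})}$ when prices are fixed in advance (the static model), or $\bigo(\log^2 m)$ when they may change between buyers (the dynamic model). We resolve both cases. In the static model the optimal loss is $2^{\Theta(\sqrt{\log m})}$, so no static item pricing has a polylogarithmic guarantee. In the dynamic model it is $\Theta(\log^2 m/\log\log m)$. Both upper bounds are attained by uniform prices, and both lower bounds hold for XOS buyers who arrive in random order. For submodular buyers the static barrier disappears: one random price loses a factor of only $\bigo(\log^2 m)$. The upper bounds sweep a price through geometric scales and account for the items that earlier buyers remove. The lower bounds hide those scales from the seller at random.
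\end{abstract}

\section{Introduction}
\label{sec:intro}

Randomizing the \emph{scale} of prices is one of the few tools in revenue maximization that needs almost no assumptions about the buyer. Each time all prices double, the buyer's utility falls by at most the amount she was paying. Over a logarithmic number of doublings, her payments therefore add up to the utility she started with. Briest, Chawla, Kleinberg and Weinberg~\cite{BCKW} used such a sweep to round a system of lotteries into an item pricing, at a loss logarithmic in the number of items. They also showed that the loss is necessary, by assigning buyers to geometric scales at random so that no price vector fits many of them. Their seller never runs out of items. In this paper we carry both arguments over to a seller who has one copy of each item and many buyers to serve.

The problem we consider is due to Balcan, Blum and Mansour~\cite{BBM}. There are $m$ items. Buyers with subadditive valuations arrive in sequence, and each purchases a utility-maximizing bundle of the unsold items. The seller knows nothing about the buyers except a rough estimate of the optimal welfare $\opt$, and wants expected revenue at least $\opt/\alpha$ for a small \emph{ratio} $\alpha$. Since $\opt$ bounds the revenue of every individually rational mechanism, such a guarantee holds against all other ways of selling the items. With one buyer, the sweep gives $\alpha=\bigo(\log m)$.

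A small example shows what goes wrong with two. Let $X$ be a large set of items, and let $X'$ and $Y$ be tiny ones. A buyer has two possible uses for items. In the first, she values items additively, and $X$ and $X'$ are worth $1$ each. In the second, $Y$ is worth $1$. Consider the uniform price at which $X$ costs $1/2$, so that $X'$ and $Y$ are nearly free. If she is alone, she buys $X\cup X'$ and pays about $1/2$. Now suppose an earlier buyer has removed $X'$. She switches to $Y$, and the seller collects almost nothing from either of them. Half of the value has dropped out of the sweep without being paid for. The same thing can happen again at the next scale, and this is why a single price can have a ratio worse than any power of $\log m$~\cite{BBM}.

There are two natural remedies. The seller can give different items different prices, which puts a random part of $X'$ out of the first buyer's reach. Or the seller can change prices between buyers. Chakraborty, Huang and Khanna~\cite{CHK} studied both. They showed that the first remedy gives a polylogarithmic ratio for XOS valuations if there are few buyers and the valuations have few additive clauses. They showed that the second gives ratio $\bigo(\log^2 m)$ in general. The superlogarithmic lower bounds in~\cite{BBM,CHK} all require the seller to price items uniformly.

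\paragraph{Our contributions.}
This leaves two questions.
\begin{enumerate}
\item Can prices that are fixed in advance achieve a polylogarithmic ratio, if each item may have its own price?
\item What is the best ratio when the seller may reprice every item after every purchase? In particular, can the seller match the $\bigo(\log m)$ ratio available for one buyer?
\end{enumerate}
We answer both. The table compares our bounds with the best earlier bounds known to us for arbitrary item prices.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c|c}
 & earlier lower bound & earlier upper bound & this paper\\ \hline
static, subadditive & $\Omega(\log m)$ & $2^{\bigo(\sqrt{\log m\log\log m})}$ & $2^{\Theta(\sqrt{\log m})}$\\
dynamic, subadditive & $\Omega(\log m)$ & $\bigo(\log^2 m)$ & $\Theta(\log^2 m/\log\log m)$\\
static, submodular & $\Omega(\log m)$ & $2^{\bigo(\sqrt{\log m\log\log m})}$ & $\bigo(\log^2 m)$
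\end{tabular}
\end{center}

The first two rows hold for XOS valuations as well, and their lower bounds survive a uniformly random arrival order. Under an adversarial order, the static lower bound needs just two buyers. All three upper bounds use uniform prices. So for subadditive buyers, the freedom to price items individually is worth at most a constant factor in the dynamic model, and at most a constant factor in the exponent in the static model. We do not determine that constant in the exponent. For submodular buyers, our bound is tight up to a factor of $\log\log m$ among uniform prices, and the best ratio for non-uniform prices remains open.

The upper bounds rest on one inequality: value that disappears from the sweep is carried by the sold items, and if revenue is low, those items are few enough to reappear at a higher scale. The main difficulty is the static lower bound. After a random relabeling of the items, a price vector amounts to a distribution of prices, but that distribution can have mass at every scale at once. We spread each clause of one buyer's valuation over many scales, and we cap the number of items she wants at each of them. A second buyer, whose value is negligible, then measures the price distribution through his own demand. He spoils every clause except one that she can satisfy almost for free.

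\paragraph{Related work.}
Logarithmic guarantees for a single price go back to Guruswami et al.~\cite{GHK}. The sweep for one buyer with a general valuation is due to Balcan, Blum and Mansour~\cite{BBM} and to Briest, Hoefer and Krysta~\cite{BHK}. The version in~\cite{BCKW} scales a non-uniform base price, and Chawla, Teng and Tzamos~\cite{CTT} extended it to all buy-many mechanisms.

The closest works to ours are~\cite{BBM} and~\cite{CHK}. For static uniform prices, \cite{BBM} proves the upper bound in the table and a lower bound of $2^{\Omega(\log^{1/4}m)}$, which~\cite{CHK} raises to $2^{\Omega(\sqrt{\log m})}$. For dynamic uniform prices, \cite{CHK} proves the upper bound in the table and a lower bound of $\Omega((\log m/\log\log m)^2)$. The idea of letting one buyer steer another by removing cheap items comes from these lower bounds. The use of a random floor with an independent random markup for each buyer comes from~\cite{CHK}; see also Awerbuch, Azar and Meyerson~\cite{AAM}.

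When the buyers are drawn from known distributions, posted prices approximate \emph{welfare} within a constant factor for XOS buyers~\cite{FGL} and within $\bigo(\log\log m)$ for subadditive buyers~\cite{DKL}. Our accounting for sold items is of the same kind as the telescoping argument in~\cite{DKL}, and a $\log\log m$ saving like ours appears for welfare in the work of Zhang~\cite{Zhang}. Also with known distributions, Chawla et al.~\cite{CCD} approximate the ex ante buy-many revenue by sequential item pricing. None of these results applies to a seller who has no prior.

\section{Preliminaries}
\label{sec:prelim}

There is a set $U$ of $m$ items and there are $n$ buyers. Buyer $i$ has a monotone valuation $v_i:2^U\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. A valuation $v$ is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. It is \emph{XOS} if it is a maximum of nonnegative additive functions. It is \emph{submodular} if the marginal value $v(j\mid S)=v(S\cup\{j\})-v(S)$ is nonincreasing in $S$. Submodular valuations are XOS, and XOS valuations are subadditive.

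The buyers arrive in an order fixed in advance. Facing prices $p\in[0,\infty]^U$, buyer $i$ purchases a set $S$ of unsold items that maximizes $v_i(S)-p(S)$, where $p(S)=\sum_{j\in S}p_j$. Let $g(S)$ be the largest welfare obtainable by dividing $S$ among the buyers, and let $\opt=g(U)$. The seller is given $m$ and a number $V$ with $V\le\opt\le2V$. Some estimate of this kind is needed even to sell one item. A randomized strategy has \emph{ratio} $\alpha$ if its expected revenue is at least $\opt/\alpha$ on every instance. Logarithms are to base $2$.

\paragraph{The Static Model.}
The seller draws one price vector before the first arrival and never changes it. The strategy is \emph{uniform} if all items always have the same price.

\paragraph{The Dynamic Model.}
Before each arrival the seller draws a new price vector, which may depend on all earlier prices and purchases. The strategy is \emph{uniform} if each of these vectors gives all items the same price.

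\medskip
Our upper bounds hold however ties are broken. In the lower bounds the seller may also know $n$, and each buyer takes any \emph{inclusion-minimal} utility-maximizing bundle.

The upper bounds use the prices
\[
q_t=2^t\,\frac{V}{2m}\quad(t=0,1,2,\ldots),\qquad\text{and we put}\quad L=\lceil\log m\rceil+3 .
\]
For a uniform price $q$ and a set $T\subseteq U$, define
\[
\Phi_T(q)=\max_{S\subseteq U\setminus T}\bigl(g(S)-q|S|\bigr),\qquad \Phi(q)=\Phi_\emptyset(q).
\]
Then $\Phi(q_0)\ge\opt/2$. For $t\ge L$ we have $q_t>\opt$, and so $\Phi(q_t)=0$. Write $u_i(q,A)=\max_{S\subseteq A}(v_i(S)-q|S|)$ for the utility of buyer $i$ when the set $A$ is available.

\begin{lemma}
\label{l:split}
Suppose the buyers are subadditive. Let $T\subseteq U$ and $q,q'\ge0$.
\begin{itemize}
\item[(a)] If $A_i\supseteq U\setminus T$ for every $i$, then $\sum_i u_i(q,A_i)\ge\Phi_T(q)$.
\item[(b)] $\Phi(q)\le\Phi_T(q)+g(T)$ and $g(T)\le\Phi(q')+q'|T|$.
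\end{itemize}
\end{lemma}
\begin{proof}
For (a), take a set attaining $\Phi_T(q)$ and divide it optimally. Each buyer could purchase her share. For (b), note that $g$ is monotone and subadditive, because an allocation of $S\cup S'$ splits into allocations of $S$ and of $S'\setminus S$. Hence $g(S)-q|S|\le g(S\setminus T)-q|S\setminus T|+g(T)$ for every $S$. The second inequality is the definition of $\Phi(q')$.
\end{proof}

The lower bounds are built from \emph{capped terms} $S\mapsto\theta\cdot\min\{|S\cap Y|,s\}$, where $s$ is a positive integer. A \emph{clause} is a sum of capped terms on disjoint sets $Y$. Additive functions are clauses, and a maximum of clauses is XOS.

\begin{fact}
\label{f:clause}
Let $v=\max_c f_c$ be a maximum of clauses, let $S$ be an inclusion-minimal utility-maximizing bundle, and let $v(S)=f_c(S)$. Then $S$ is an inclusion-minimal maximizer of $f_c-p$ among the available sets. It therefore consists, for each term of $f_c$, of the cheapest available items of $Y$ with price below $\theta$, up to $s$ of them. The utility from that term is $\int_0^\theta\min\{s,N(x)\}\,dx$, where $N(x)$ counts the available items of $Y$ with price at most $x$.
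\end{fact}
\begin{proof}
For every available $S'$ we have $f_c(S')-p(S')\le v(S')-p(S')\le f_c(S)-p(S)$, and the last inequality is strict if $S'\subsetneq S$. The terms are optimized separately, and a purchased item $j$ contributes $\theta-p_j=\int_0^\theta\ind[p_j\le x]\,dx$.
\end{proof}

In this situation we say that the buyer \emph{uses} clause $c$.

\section{The Static Model}
\label{sec:static}

We first analyze a single random price, for subadditive and then for submodular buyers. We then show that for XOS buyers no distribution over price vectors does substantially better.

\subsection{A Single Price}
\label{sec:single}

In the example of the introduction, half of the value was lost at one scale. The next proof shows that no more than half can be lost.

\begin{theorem}
\label{t:staticUpper}
For subadditive buyers, there is a static uniform strategy with ratio $2^{(\sqrt2+o(1))\sqrt{\log m}}$.
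\end{theorem}
\begin{proof}
Let $R$ be the least integer with $R(R+1)/2\ge L$. Put $t_0=0$ and $t_{r+1}=t_r+R-r$, so that $t_R\ge L$. The seller posts $q_{t_r}$ for a uniformly random $r\in\{0,\ldots,R-1\}$.

Fix $r$. Let $T$ be the set of sold items and let $\rho_r=q_{t_r}|T|$ be the revenue. The buyers' total utility is at most $g(T)$, and by Lemma~\ref{l:split}(a) it is at least $\Phi_T(q_{t_r})$. Lemma~\ref{l:split}(b) now gives
\[
\Phi(q_{t_r})\le2g(T)\le2\Phi(q_{t_{r+1}})+2\cdot2^{R-r}\rho_r .
\]
Multiply by $2^r$ and sum over $r$. Since $\Phi(q_{t_R})=0$, we obtain $\opt/2\le2^{R+1}\sum_r\rho_r$. The ratio is thus at most $R\,2^{R+2}$, and $R\le\sqrt{2L}+1$.
\end{proof}

A submodular buyer who declines an item would still decline it if she owned more. This lets us combine her purchases at different prices.

\begin{theorem}
\label{t:submodular}
For submodular buyers, posting $q_t$ for a uniformly random $t\in\{0,\ldots,L-1\}$ has ratio at most $4L(L+1)=\bigo(\log^2m)$.
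\end{theorem}
\begin{proof}
For $0\le t\le L$, let $S_i^t$ be the bundle of buyer $i$ when the price is $q_t$, and let $T_t=\bigcup_iS_i^t$. Note that $T_L=\emptyset$. The expected revenue is $\rho/L$, where $\rho=\sum_{t<L}q_t|T_t|$.

For an item $j$, let $\tau(j)$ be one more than the largest $t$ with $j\in T_t$, or $0$ if there is no such $t$. Put $c_j=q_{\tau(j)}$. The items with $\tau(j)>0$ contribute at most $2\rho$ to $c(U)$, and the others contribute at most $mq_0\le\opt/2$.

Let $A_i^t=\bigcup_{t'\ge t}S_i^{t'}$. At price $q_{\tau(j)}$ item $j$ remains unsold, so every buyer declines it. Thus $v_i(j\mid S_i^{\tau(j)})\le c_j$, and by submodularity
\begin{equation}
\label{e:marginal}
v_i(j\mid A_i^t)\le c_j\qquad\text{whenever }t\le\tau(j).
\end{equation}
Every $j\in S_i^t$ has $\tau(j)\ge t+1$, so (\ref{e:marginal}) yields $v_i(A_i^t)-v_i(A_i^{t+1})\le c(S_i^t)$. If $(O_1,\ldots,O_n)$ is an optimal allocation, then (\ref{e:marginal}) with $t=0$ yields $v_i(O_i)\le v_i(A_i^0)+c(O_i)$. Summing over $i$ and $t$, and using $A_i^L=\emptyset$,
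\[
\opt\le\sum_{t<L}c(T_t)+c(U)\le2L\rho+2\rho+\opt/2 .\qedhere
\]
\end{proof}

The second logarithm cannot be removed. The example that shows this is given in Appendix~\ref{a:submodular}.

\begin{proposition}
\label{p:submodular}
For submodular buyers, every static uniform strategy has ratio $\Omega(\log^2m/\log\log m)$.
\end{proposition}

\subsection{A Lower Bound for Arbitrary Prices}
\label{sec:staticLower}

\begin{theorem}
\label{t:staticLower}
Every static strategy has ratio $2^{\Omega(\sqrt{\log m})}$. This holds for two XOS buyers in a fixed order. It also holds for a larger number of XOS buyers who arrive in uniformly random order.
\end{theorem}

The instance has a \emph{main buyer}, who holds nearly all of the welfare, and some \emph{blockers}. Each clause of the main buyer has $J$ layers, which live at different price scales. A blocker spoils a clause by taking the items that are cheap for their layer. What remains is affordable only if its price lies in a window specific to the layer. These windows are disjoint, so spoiling a clause costs it a factor that grows with $J$, whatever the distribution of prices. The blockers leave one clause unspoiled. It lies at a higher scale, where its caps can be filled with cheap items.

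\medskip\noindent{\bf Proof of Theorem~\ref{t:staticLower}:}
Let $k$ be a sufficiently large integer, and set
\[
K=2^k,\qquad J=2^{10},\qquad\Delta=K^7,\qquad\varepsilon=K^{-2},\qquad\delta=K^{-5}.
\]
The number of blockers is $1$ for the first claim, in which case the blocker arrives first, and $K$ for the second. For $0\le r\le k$ and $0\le i\le J$, define the scales
\[
\theta_{r,i}=\Delta^{(J+1)(r-k)+i-J-4}.
\]
Thus $\theta_{r,i+1}=\Delta\theta_{r,i}$ and $\theta_{r+1,0}=\Delta\theta_{r,J}$, and the largest scale is $K^{-28}$. Clauses are indexed by pairs $c=(r,h)\in\{0,\ldots,k\}^2$. We give $c$ the value $W_c=2^{-r-h}$ and the \emph{abundance} $H_c=4^h$. Note that $H_cW_c\le K$. We also give it an independent random weight $\omega_c$, uniform on the $K^2$ multiples of $1/(2K^2)$ in $(1,3/2]$.

For each $c=(r,h)$ there are the following groups of items:
\begin{itemize}
\item for $1\le i\le J$, a \emph{layer} $Y_{c,i}$ of size $8H_cs_{c,i}$, where $s_{c,i}=W_c/(J\theta_{r,i})$;
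\item for each blocker $b$, a \emph{gauge} $Z_{b,c}$ of size $H_c\sigma_c$, where $\sigma_c=\omega_c\varepsilon W_c/\theta_{r,0}$.
\end{itemize}
All $s_{c,i}$ and $\sigma_c$ are integers and are at least $K^{24}$. There are at most $(k+1)^2(J+K)$ groups, each of size at most $8K^2/\theta_{0,0}$. Their total size is therefore at most $2^{Ck^2}$ for an absolute constant $C$. Given $m$, we take the largest $k$ with $2^{Ck^2}\le m$, so that $k=\Theta(\sqrt{\log m})$. The groups are chosen as uniformly random disjoint subsets of $U$. All other items are worthless.

The main buyer has valuation $\max_cf_c$ and blocker $b$ has valuation $\max_cf^b_c$, where for $c=(r,h)$
\begin{align*}
f_c(S)&=\sum_{i=1}^J\theta_{r,i}\min\{|S\cap Y_{c,i}|,\,s_{c,i}\},\\
f^b_c(S)&=\theta_{r,0}\min\{|S\cap Z_{b,c}|,\,\sigma_c\}+\sum_{c'=(r',h')\ne c}\ \sum_{i=1}^J\theta_{r',i-1}\,|S\cap Y_{c',i}| .
\end{align*}
We have $f_c(U)=W_c$. The first term of $f^b_c$ is at most $3\varepsilon/2$, and the double sum is at most
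\begin{equation}
\label{e:blockValue}
\sum_{c'}8H_{c'}W_{c'}/\Delta\le8(k+1)^2K^{-6}\le\varepsilon K^{-3}/2 .
\end{equation}
So the blockers' values, and hence their payments, add up to at most $2/K$. It follows that $1\le\opt\le2$, and we tell the seller that $V=1$.

Fix a price vector $p$. We show that its expected revenue on this random instance is $\bigo(1/K)$. The theorem then follows by averaging over $p$. Let $F(x)$ be the fraction of all $m$ items that have price at most $x$. For $c=(r,h)$, put
\[
G_c=\omega_cW_c\int_0^1\min\{1,\,H_cF(z\theta_{r,0})\}\,dz,\qquad G^*=\max_cG_c .
\]
Up to sampling error, $\varepsilon G_c$ is a blocker's utility from the gauge of $c$. The proof of the next lemma is routine and appears in Appendix~\ref{a:good}.

\begin{lemma}
\label{l:good}
With probability at least $1-3/K$, all of the following hold.
\begin{itemize}
\item[(i)] For every group and every $x$, the fraction of the group with price at most $x$ is within $\delta$ of the corresponding fraction of $U$. The same is true for prices strictly below $x$.
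\item[(ii)] If $G_c\ge1/K$ and $c'\ne c$, then $|G_c-G_{c'}|>2K^{-3}$.
\item[(iii)] The first buyer to arrive is a blocker.
\end{itemize}
\end{lemma}

Revenue never exceeds $2$, so it suffices to show that the main buyer pays $\bigo(1/K)$ when (i)--(iii) hold. We assume them from now on. The first step bounds what she can afford in any clause in terms of the gauges one scale higher.

\begin{lemma}
\label{l:afford}
Let $M=\max\{5G^*,1/K\}$, and suppose the main buyer purchases $S$ and uses clause $c=(r,h)$. Then $f_c(S)\le\sqrt8\,M+8K^{-4}$. Suppose in addition that, for every $i$, all items of $Y_{c,i}$ with price below $\theta_{r,i-1}$ were sold before she arrived. Then $f_c(S)\le\sqrt{8/J}\,M+16K^{-4}$.
\end{lemma}
\begin{proof}
Let $\varphi=F(\theta_{r,J})$. We first claim that
\begin{equation}
\label{e:growth}
2^{-r}\sqrt\varphi\le M .
\end{equation}
This is clear if $r=k$ or $\varphi\le K^{-2}$. Otherwise let $h'$ be the least nonnegative integer with $4^{h'}\varphi\ge1$. Then $h'\le k$ and $2^{-h'}>\sqrt\varphi/2$. For $z\ge1/\Delta$ we have $F(z\theta_{r+1,0})\ge\varphi$. Hence
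\[
G^*\ge G_{(r+1,h')}\ge2^{-r-1-h'}(1-1/\Delta)\ge2^{-r}\sqrt\varphi/5,
\]
which proves (\ref{e:growth}). Since $\min\{1,x\}\le\sqrt x$, it follows that for every $\eta>0$
\begin{equation}
\label{e:sqrt}
W_c\min\{1,\eta H_c\varphi\}\le2^{-r}\sqrt{\eta\varphi}\le\sqrt\eta\,M .
\end{equation}

By Fact~\ref{f:clause}, the items of $S\cap Y_{c,i}$ have price below $\theta_{r,i}$. By (i) there are at most $8H_cs_{c,i}(\varphi+\delta)$ of them. So $f_c(S)\le W_c\min\{1,8H_c\varphi\}+8K\delta$, and (\ref{e:sqrt}) gives the first bound.

Under the additional assumption, these items have price in $[\theta_{r,i-1},\theta_{r,i})$. Let $\pi_i$ be the fraction of $U$ priced in this window. The windows are disjoint, so $\sum_i\pi_i\le\varphi$. By (i),
\[
f_c(S)\le\min\Bigl\{W_c,\ \frac{8H_cW_c}{J}\sum_{i=1}^J(\pi_i+2\delta)\Bigr\}\le W_c\min\Bigl\{1,\frac{8H_c\varphi}{J}\Bigr\}+16K\delta ,
\]
and (\ref{e:sqrt}) gives the second bound.
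\end{proof}

If $G^*<8/K$, the first bound of Lemma~\ref{l:afford} shows that the main buyer's bundle is worth $\bigo(1/K)$, and she pays no more than that. So assume $G^*\ge8/K$. By (ii), the maximum is attained by a unique clause $c^*$.

\begin{lemma}
\label{l:block}
When the main buyer arrives, the layers of $c^*$ are untouched. For every other clause $c=(r,h)$ and every $i$, all items of $Y_{c,i}$ with price below $\theta_{r,i-1}$ have been sold.
\end{lemma}
\begin{proof}
Consider a blocker $b$ who precedes the main buyer. No one else values his gauges, so they are untouched. By Fact~\ref{f:clause} and (i), his best utility from the gauge of $c$ differs from $\varepsilon G_c$ by at most
\[
\sigma_c\theta_{r,0}H_c\delta\le\tfrac32\,\varepsilon K\delta\le\varepsilon K^{-3}/2 .
\]
Together with (\ref{e:blockValue}), this shows that his best utility from $f^b_c$ is within $\varepsilon K^{-3}$ of $\varepsilon G_c$. By (ii), he uses clause $c^*$. By Fact~\ref{f:clause}, he takes nothing from the layers of $c^*$, and from every other layer $Y_{c,i}$ he takes all available items with price below $\theta_{r,i-1}$. By (iii), there is at least one such blocker.
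\end{proof}

\begin{lemma}
\label{l:fill}
The main buyer can obtain utility at least $(1-1/\Delta)W_{c^*}$ from clause $c^*$.
\end{lemma}
\begin{proof}
Write $c^*=(r,h)$. Since $G^*\le\frac32\,2^{-h}$ and $G^*\ge8/K$, we have $h<k$. We claim that $H_{c^*}F(\theta_{r,0})>1/4$. If not, the minimum in the definition of $G$ equals its second argument throughout, both for $c^*$ and for $c'=(r,h+1)$. Passing from $c^*$ to $c'$ halves the value and quadruples the abundance. So $G_{c'}=2(\omega_{c'}/\omega_{c^*})G^*>G^*$, a contradiction.

By (i), the number of items of $Y_{c^*,i}$ with price at most $\theta_{r,0}$ is therefore at least $(2-8K^2\delta)s_{c^*,i}\ge s_{c^*,i}$. They are available by Lemma~\ref{l:block}. Filling all the caps with such items gives value $W_{c^*}$ at a cost of at most $\sum_is_{c^*,i}\theta_{r,0}\le W_{c^*}/\Delta$.
\end{proof}

Since $W_{c^*}\ge\frac23G^*$, Lemma~\ref{l:fill} shows that the main buyer's utility exceeds $G^*/2$. If she used any other clause, then by Lemmas~\ref{l:afford} and~\ref{l:block} her bundle would be worth at most
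\[
5\sqrt{8/J}\;G^*+16K^{-4}<0.45\,G^*+16K^{-4}\le G^*/2 .
\]
So she uses $c^*$. Her value is then at most $W_{c^*}$ and her utility is at least $(1-1/\Delta)W_{c^*}$, so she pays at most $1/\Delta$. This completes the proof. \hfill$\square$

\section{The Dynamic Model}
\label{sec:dynamic}

A dynamic seller can run a separate sweep for each buyer, so the purchases of earlier buyers cannot depend on the price that the current buyer will see. Two losses remain. The seller must choose a floor below which it will not sell, and it must guess the scale of each buyer. We show that these losses multiply, and that the first is $\Theta(\log m/\log\log m)$.

\subsection{Upper Bound}
\label{sec:dynamicUpper}

Let $d=\lceil\log L\rceil$. The strategy is as follows.
\begin{itemize}
\item[(1)] Draw a floor $f$ uniformly from the $\lceil L/d\rceil$ multiples of $d$ in $\{0,\ldots,L-1\}$.
\item[(2)] For each buyer independently, draw $t$ uniformly from $\{f,\ldots,L-1\}$ and post $q_t$ on all items.
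\end{itemize}
The sweep in step (2) already loses a factor of $L$. We can therefore space the floors a factor of about $L$ apart at no further cost.

\begin{theorem}
\label{t:dynamicUpper}
For subadditive buyers, this strategy has ratio at most $12L\lceil L/d\rceil=\bigo(\log^2m/\log\log m)$.
\end{theorem}
\begin{proof}
Condition on $f$. Let $\rho_f$ be the expected revenue, $T$ the set of all items sold, and $A_i$ the set available to buyer $i$. The price she sees is independent of $A_i$. If she purchases $S$ at price $q_t$, then $u_i(q_{t+1},A_i)\ge v_i(S)-2q_t|S|$. So her payment $q_t|S|$ is at least $u_i(q_t,A_i)-u_i(q_{t+1},A_i)$. These differences telescope and $u_i(q_L,A_i)=0$. Given $A_i$, her expected payment is thus at least $u_i(q_f,A_i)/L$.

By Lemma~\ref{l:split}(a), we get $\expect[\Phi_T(q_f)]\le L\rho_f$. No item sells below $q_f$, so also $\expect[q_f|T|]\le\rho_f$. Lemma~\ref{l:split}(b) gives
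\[
\Phi(q_f)-\Phi(q_{f+d})\le\expect\bigl[\Phi_T(q_f)+2^dq_f|T|\bigr]\le(L+2^d)\rho_f\le3L\rho_f .
\]
Summing over the floors yields $\opt/2\le3L\sum_f\rho_f$.
\end{proof}

\subsection{A Lower Bound}
\label{sec:dynamicLower}

\begin{theorem}
\label{t:dynamicLower}
Every dynamic strategy has ratio $\Omega(\log^2m/\log\log m)$. This holds for $\bigo(\log^2m)$ buyers who arrive in uniformly random order, of whom one is XOS and the rest are additive.
\end{theorem}

As in the lower bound of~\cite{BCKW}, values are spread at random over geometric scales, each of which carries the same welfare. The additive buyers remove every item that is priced far below its value. This leaves the main buyer only a $\bigo(\log\log m/\log m)$ fraction of the welfare that she can afford. We give her a second clause worth slightly more than that, at a scale the seller must guess.

\medskip\noindent{\bf Proof of Theorem~\ref{t:dynamicLower}:}
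Let $m$ be large, and set
\[
\lambda=\lfloor\tfrac14\log m\rfloor,\qquad d=\lceil2\log\lambda\rceil,\qquad\Delta=2^d,\qquad W=4dm .
\]
Each item $j$ independently receives a value $a_j$. It equals $2^\ell$ with probability $2^{-\ell-1}$ for $\ell=1,\ldots,\lambda$, and it equals $0$ with the remaining probability, which exceeds $1/2$. Thus $a_j\le m^{1/4}$ and $\expect[a(U)]=\lambda m/2$. Independently, let $s$ be uniform on $\{2,4,\ldots,2^\lambda\}$.

There are $\Delta$ buyers. All but one are blockers, with the additive valuation $a(S)/\Delta$. The main buyer has valuation
\[
\max\{a(S),\,f_s(S)\},\qquad\text{where}\quad f_s(S)=\frac Ws\min\{|S|,s\}.
\]
In a random order, her position is uniform on $\{1,\ldots,\Delta\}$.

We have $a(U)\le\opt\le(1+1/\Delta)a(U)+W$, and $W=o(\lambda m)$. Tell the seller that $V=\lambda m/3$. By Chebyshev's inequality, $V\le\opt\le2V$ with probability at least $1/2$. A strategy with ratio $\alpha$ therefore earns at least $V/(2\alpha)$ in expectation. So it suffices to show that every deterministic strategy earns $\bigo(dm/\lambda)$ in expectation, as this gives $\alpha=\Omega(\lambda^2/d)$.

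The blockers together pay at most $a(U)/\Delta$, whose expectation is $\bigo(m/\lambda)$. We bound the main buyer's payment separately for her two clauses.

\begin{lemma}
\label{l:capped}
The expected payment of the main buyer, counted only when she uses $f_s$, is at most $2W/\lambda$.
\end{lemma}
\begin{proof}
The prices and available items at her arrival are independent of $s$, so we may fix them. Let $u(s)$ be the maximum of $f_s-p$ over available sets. Suppose she uses $f_s$ and pays $P_s$ for $z\ge1$ items. By Fact~\ref{f:clause}, $z\le s$ and each of these items costs less than $W/s$.

Consider the $\lceil z/2\rceil$ cheapest of them under $f_{s/2}$. If $z$ is even, they have the same value as her bundle and cost at most $P_s/2$. If $z$ is odd, their value is larger by $W/s$ and they cost at most $P_s/2+P_s/(2z)\le P_s/2+W/s$. In both cases $P_s\le2(u(s/2)-u(s))$. The right-hand side is always nonnegative, since $f_{s/2}\ge f_s$. Its sum over the $\lambda$ values of $s$ is at most $2u(1)\le2W$.
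\end{proof}

\begin{lemma}
\label{l:additive}
The expected payment of the main buyer, counted only when she uses the additive clause, is $\bigo(m/\lambda)$.
\end{lemma}
\begin{proof}
Consider the run of the strategy against $\Delta$ blockers. Let $p^t$ be the prices and $A^t$ the available set at position $t$. If the main buyer has position $t$, then she faces exactly $p^t$ and $A^t$. Define
\[
X_t=\sum_{j\in A^t}a_j\,\ind[p^t_j<a_j\le\Delta p^t_j],\qquad X'_t=\sum_{j\in A^t}a_j\,\ind[a_j>\Delta p^t_j].
\]

The items counted in $X'_t$ are those that a blocker buys at position $t$. Each item is sold at most once, so $\sum_tX'_t\le a(U)$. For a uniformly random $t$, this gives $\expect[X'_t]\le\lambda m/(2\Delta)=\bigo(m/\lambda)$.

To bound $X_t$, condition on the purchases before position $t$. They determine $p^1,\ldots,p^t$. A blocker's decision on item $j$ depends only on $a_j$ and on its price. So the conditioning event is a product of one constraint on each $a_j$, and the values remain independent. For $j\in A^t$, the constraint is $a_j\le\Delta\min_{t'<t}p^{t'}_j$, which has probability at least $1/2$. The conditional probability that $a_j=2^\ell$ is thus at most $2^{-\ell}$. The interval $(p^t_j,\Delta p^t_j]$ contains at most $d$ powers of two. Hence $X_t$ has conditional mean at most $dm$ and conditional variance at most $m^{1/4}\cdot dm$. It follows that
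\[
\expect[(X_t-dm)^+]\le\sqrt d\,m^{5/8}.
\]

Now suppose the main buyer has position $t$, uses the additive clause and purchases $S$. Every $j\in S$ has $p^t_j<a_j\le m^{1/4}$, so $p^t(S)\le a(S)\le X_t+X'_t$. If $|S|<s$, she pays at most $\sqrt m$. Otherwise, any $s$ items of $S$ would give her utility at least $W-\sqrt m\ge2dm$ under $f_s$. In that case $a(S)\ge2dm$, and so
\[
p^t(S)\le a(S)\le2\bigl(a(S)-dm\bigr)\le2(X_t-dm)^++2X'_t .
\]
Her expected payment is therefore at most $\sqrt m+2\sqrt d\,m^{5/8}+\bigo(m/\lambda)=\bigo(m/\lambda)$.
\end{proof}

Adding the three contributions, the expected revenue is $2W/\lambda+\bigo(m/\lambda)=\bigo(dm/\lambda)$, as required. \hfill$\square$

\appendix

\section{A Single Price for Submodular Buyers}
\label{a:submodular}

\noindent{\bf Proof of Proposition~\ref{p:submodular}:}
Let $m$ be large, and put $\lambda=\lfloor\frac12\log m\rfloor$ and $n=\lfloor\lambda/\log(4\lambda)\rfloor-1$. Take disjoint sets $X_1,\ldots,X_n$ and $Y$. The set $X_i$ has size $x_i=2^\lambda(4\lambda)^i$, and the size $s$ of $Y$ is uniform on $\{1,2,4,\ldots,2^\lambda\}$. These sets fit into $U$. The buyers arrive in the order $1,\ldots,n$, and
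\[
v_i(S)=\min\Bigl\{1,\ \frac{|S\cap X_i|}{x_i}+\frac{|S\cap Y|}{s}\Bigr\}+\frac{|S\cap X_i|}{\lambda x_i}.
\]
These valuations are submodular, and $n\le\opt\le2n$. Fix a uniform price $q$, and let $y_i=qx_i$.

A buyer with $y_i<1/\lambda$ takes all of $X_i$, and hence nothing from $Y$. Such buyers pay at most $2/\lambda$ in total. A buyer with $y_i\ge2$ takes nothing from $X_i$. At most one buyer has $1/\lambda\le y_i<2$, and she finds $Y$ untouched. If $y_i\le2/\lambda$, she pays at most $2/\lambda$ for items of $X_i$.

Suppose instead that $2/\lambda<y_i<2$, and let $z=qs\le y_i/(4\lambda)<1$. Consider a bundle containing a fraction $\beta>0$ of $X_i$ and a fraction $\gamma$ of $Y$, and let $\kappa=1-\min\{1,\beta+\gamma\}$. Since $1-\gamma\le\beta+\kappa$, the utility of $Y$ exceeds the utility of this bundle by
\[
\kappa+\beta(y_i-1/\lambda)-(1-\gamma)z\ \ge\ \kappa(1-z)+\beta(y_i-1/\lambda-z)\ >\ 0 .
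\]
So she takes nothing from $X_i$.

The sets $X_i$ thus yield revenue at most $4/\lambda$. The set $Y$ yields at most $qs\cdot\ind[qs\le1]$, whose expectation over $s$ is at most $2/\lambda$. The ratio is therefore at least $n\lambda/6=\Omega(\log^2m/\log\log m)$. \hfill$\square$

\section{The Random Instance}
\label{a:good}

\noindent{\bf Proof of Lemma~\ref{l:good}:}
We show that each property fails with probability at most $1/K$. For (iii) this is immediate.

For (i), condition on the weights. Each group is a uniformly random subset of $U$ of a fixed size $z\ge K^{24}$. Hoeffding's inequality for sampling without replacement~\cite{Hoeffding} states that, for a fixed set $B\subseteq U$, the fraction of the group that lies in $B$ differs from $|B|/m$ by more than $\delta$ with probability at most $2\exp(-2\delta^2z)$. There are at most $m$ groups, and at most $m+1$ sets of the form $\{j:p_j\le x\}$ or $\{j:p_j<x\}$. Since $m<2^{C(k+1)^2}$, the failure probability is at most $2m(m+1)\exp(-2K^{14})\le1/K$.

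Property (ii) is an isolation argument in the manner of~\cite{MVV}. Fix $c\ne c'$ and the weight $\omega_{c'}$. The number $G_c/\omega_c$ depends only on $p$ and $c$. If it is below $2/(3K)$, then $G_c<1/K$. Otherwise, $|G_c-G_{c'}|\le2K^{-3}$ confines $\omega_c$ to an interval of length at most $6K^{-2}$. Such an interval contains at most $13$ of the $K^2$ possible weights. A union bound over the pairs gives failure probability at most $13(k+1)^4/K^2\le1/K$. \hfill$\square$

\end{document}
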